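\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{An algebraic proof of the covariance of Rankin-Cohen brackets on tube-type domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Rankin-Cohen brackets on a tube-type domain are bi-differential operators whose symbols are given by a Rodrigues formula. We give a short proof of Clerc's theorem that they are covariant. The proof uses no integral transform and treats all complex parameters at once. The fact that the symbols are polynomials also receives an elementary proof.
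\end{abstract}

\noindent 2020 MSC. Primary 22E46; Secondary 32M15, 17C20

\section*{Introduction}

The Rankin-Cohen brackets intertwine the tensor product of two holomorphic representations of $SL(2,\mathbb R)$ with a third one. Their analogues on Hermitian symmetric spaces were studied by L. Peng and G. Zhang \cite{pz}, and later by R. Nakahama (see \cite{n1}, and \cite{n2} for operators in the opposite direction). For a tube-type domain, J.-L. Clerc showed that the symbols are given by a \emph{Rodrigues formula}, and that the operators so defined are covariant for all complex values of the parameters. This is the main theorem of \cite{c2}, and Theorem \ref{main} below.

Two proofs are known to us. The first one (see \cite{c1}) rests on the work of S. Ben Sa\"id, Clerc and K. Koufany \cite{bck}, which uses Knapp-Stein operators and the functional equations of local zeta integrals. The second one (see \cite{c2}) starts with large real parameters. It transports the bracket to an $L^2$-space by the Laplace transform, proves that it is bounded, and evaluates its adjoint on coherent states. It then passes to all holomorphic functions by the Cayley transform, and to all parameters by analytic continuation. Both proofs rely on \cite{bck} for the fact that the Rodrigues formula defines a polynomial. In rank one, T. Kobayashi and M. Pevzner \cite{kp2} have given a short proof by a contour integral.

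The present proof uses only differentiation. The Rodrigues formula applies three operators in succession: multiplication by powers of the determinant, a constant coefficients operator, and again multiplication by powers of the determinant. We check that each of them shifts the parameters of the \emph{Bessel operator}. The three checks come down to the Jordan identity $P(a,x)x^{-1}=a$, and covariance follows by composing them. Polynomiality is deduced from a symmetry which exchanges $(x,y)$ and $(y^{-1},x^{-1})$. No result of \cite{bck,c1,c2} is used. The background is a few formulas from \cite{fk}, all recalled in Section 1.

Several ideas are borrowed. Placing the multiplication by $\det(z-w)$ between two intertwining operators is the \emph{source operator} method of \cite{bc,bck}. Our operator $\Theta$ is the Fourier side of an iterated source operator, and the introduction of \cite{bck} suggests looking for an algebraic construction. Letting the Lie algebra act on the dual variables is the principle of the \emph{F-method} \cite{kp1}. The Bessel operators go back to H. Dib (see \cite{fk}, Section XV.2, and \cite{hkm}), and Lemma \ref{power} can also be derived from their known product rule and their action on powers of the determinant. Lemma \ref{swap} is the classical weak symmetry of the cone, in the sense of Selberg. Our contribution is to assemble these into a direct proof which dispenses with the analysis.

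\bigskip
\centerline{\bf CONTENTS}
\medskip

{\bf 1. Algebraic and geometric background}

\hskip 1cm 1.1 Some Jordan identities

\hskip 1cm 1.2 The holomorphic representations and their differentials
\smallskip

{\bf 2. The brackets and their symbols}
\smallskip

{\bf 3. Proof of the covariance}

\hskip 1cm 3.1 The Bessel operator and two shift relations

\hskip 1cm 3.2 The intertwining relation
\smallskip

{\bf 4. A complement on orthogonality}

\section{Algebraic and geometric background}

\subsection{Some Jordan identities}

Throughout, $V$ is a simple Euclidean Jordan algebra of dimension $n$ and rank $r$, and $m=n/r$. We write $e$ for its unit, $\Delta$ for its determinant and $\Omega$ for its open cone of squares. The form $(x,y)=\tr(xy)$ is extended bilinearly to $\mathbb V=V\otimes\mathbb C$. It defines the gradient $\nabla$, and the operator $p(\partial)$ attached to a polynomial $p$, by $p(\partial_z)e^{(z,x)}=p(x)e^{(z,x)}$. The derivative in the direction $a$ is $\partial_a$.

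Let $L(x)$ be the multiplication by $x$, which is a symmetric operator, and put
\[P(x,y)=L(x)L(y)+L(y)L(x)-L(xy),\qquad P(x)=P(x,x)\ .\]
For invertible $x,u$ one has (see \cite{fk}, Chapters II and III)
\begin{gather}
\nabla\Delta(x)=\Delta(x)\,x^{-1},\qquad \partial_a(x^{-1})=-P(x^{-1})a,\label{der}\\
P(u)^{-1}=P(u^{-1}),\qquad (P(u)x)^{-1}=P(u^{-1})x^{-1},\label{inv}\\
[L(x),L(x^{-1})]=0,\qquad \Tr L(x)=m\tr x\ .\label{trace}
\end{gather}

Let $H$ be the identity component of the group of linear automorphisms of $\Omega$. It is stable under transposition and contains $P(u)$ for $u\in\Omega$. For $\ell\in H$ one has $\Delta(\ell x)=\chi(\ell)\Delta(x)$, where $\chi(\ell)=(\Det\ell)^{1/m}$. In particular $\ell$ and its transpose have the same $\chi$. Let $H$ act diagonally on $V\times V$. If a polynomial $p$ on $V\times V$ satisfies $p\circ\ell=\chi(\ell)^kp$ for all $\ell\in H$, the chain rule gives
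\begin{equation}\label{chain}
p(\partial)(f\circ\ell)=\chi(\ell)^k\,\big(p(\partial)f\big)\circ\ell\ .
\end{equation}

\begin{lemma}\label{jordan} For $a,x,z\in\mathbb V$,

$i)$ $(P(a,x)z,z)=(P(z)a,x)$;

$ii)$ $P(a,x)x^{-1}=a$ if $x$ is invertible;

$iii)$ the linear map $u\mapsto P(u,a)z$ has trace $m(a,z)$.
\end{lemma}
\begin{proof}
Both sides of $i)$ equal $2(az,xz)-(ax,z^2)$. The other statements follow from \eqref{trace} and the formula $P(u,x)z=\big(L(xz)+[L(x),L(z)]\big)u$.
\end{proof}

\subsection{The holomorphic representations and their differentials}

Let $T_\Omega=V+i\Omega$. Let $\widetilde G$ be the universal covering of the identity component of its group of holomorphic automorphisms. The complex Jacobian of $g$ at $z$ has a unique continuous logarithm $\psi(g,z)$ on $\widetilde G\times T_\Omega$ with $\psi(1,z)=0$. For $\nu\in\mathbb C$, the group acts on the space $\mathcal O(T_\Omega)$ of holomorphic functions by
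\[\pi_\nu(g)F(z)=e^{\frac{\nu}{2m}\psi(g^{-1},z)}F\big(g^{-1}(z)\big)\ .\]
The tensor product $\pi_\lambda\otimes\pi_\mu$ acts on $\mathcal O(T_\Omega\times T_\Omega)$, where the variables are called $(z,w)$.

The connected group $\widetilde G$ is generated by the one-parameter subgroups attached to the vector fields
\begin{equation}\label{fields}
u\quad(u\in V),\qquad Tz\quad(T\in \operatorname{Lie}H),\qquad P(z)a\quad(a\in V),
\end{equation}
because these span its Lie algebra (\cite{fk}, Section X.5). Let $g_\tau$ be the subgroup attached to $P(z)a$. By Lemma \ref{jordan} $iii)$, this field has divergence $2m(a,z)$. Hence the derivative of $\pi_\nu(g_{-\tau})$ at $\tau=0$ is
\[X_\nu=\big(P(z)a,\nabla_z\big)+\nu\,(a,z)\ .\]
For $\pi_\lambda\otimes\pi_\mu$ the derivative is $X_{\lambda,\mu}=X_\lambda^z+X_\mu^w$, where the superscript shows the variable. If $\res F(z)=F(z,z)$, then by the chain rule
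\begin{equation}\label{res}
\res\circ X_{\lambda,\mu}=X_{\lambda+\mu}\circ\res\ .
\end{equation}

\section{The brackets and their symbols}

On $\Omega\times\Omega$, with variables $(x,y)$, set
\[D=\Delta(\partial_x-\partial_y),\qquad W_{s,t}=\Delta(x)^s\Delta(y)^t\qquad(s,t\in\mathbb C)\ .\]
We use $W_{s,t}$ both for the function and for the multiplication by it. For $k\in\mathbb N$, the Rodrigues formula reads
\begin{equation}\label{rod}
c^{(k)}_{s,t}=W_{-s,-t}\,D^k\big(W_{s+k,t+k}\big)\ .
\end{equation}

\begin{lemma}\label{swap}
For $x,y\in\Omega$ there exists $\ell\in H$ with $\ell x^{-1}=y$ and $\ell y^{-1}=x$. It satisfies $\chi(\ell)=\Delta(x)\Delta(y)$.
\end{lemma}
\begin{proof}
Put $h=P(x^{1/2})$ and $u=h^{-1}y\in\Omega$. Then $hx^{-1}=e$, $he=x$, and $hy^{-1}=u^{-1}$ by \eqref{inv}. So $\ell=hP(u^{1/2})h$ maps $x^{-1}$ to $hu=y$ and $y^{-1}$ to $he=x$. Taking determinants in $\ell x^{-1}=y$ gives $\chi(\ell)$.
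\end{proof}

\begin{proposition}\label{poly}
The function $c^{(k)}_{s,t}(x,y)$ is a polynomial in $(x,y,s,t)$, and
\begin{equation}\label{hom}
c^{(k)}_{s,t}(\ell x,\ell y)=\chi(\ell)^k\,c^{(k)}_{s,t}(x,y)\qquad(\ell\in H)\ .
\end{equation}
\end{proposition}
\begin{proof}
Write $c=c^{(k)}_{s,t}$. Apply \eqref{chain} to $p(\partial)=D^k$ and $f=W_{s+k,t+k}$. As $W_{s,t}\circ\ell=\chi(\ell)^{s+t}W_{s,t}$, this gives
\[\chi(\ell)^{s+t+2k}\,W_{s,t}\,c=\chi(\ell)^{k+s+t}\,W_{s,t}\,(c\circ\ell),\]
which is \eqref{hom}.

By \eqref{der}, every derivative of $W_{s+k,t+k}$ is the product of $W_{s+k,t+k}$ and a polynomial in $(x^{-1},y^{-1},s,t)$. So there is a polynomial $Q$ such that
\[c(x,y)=\Delta(x)^k\Delta(y)^k\,Q(x^{-1},y^{-1},s,t)\ .\]
Now use \eqref{hom} with the element $\ell$ of Lemma \ref{swap}:
\[c(x,y)=c(\ell y^{-1},\ell x^{-1})=\Delta(x)^k\Delta(y)^k\,c(y^{-1},x^{-1})=Q(y,x,s,t)\ .\qedhere\]
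\end{proof}

\begin{definition}[\cite{c2}]
Let $\lambda,\mu\in\mathbb C$ and $k\in\mathbb N$. The Rankin-Cohen bracket is the operator
\[B^{(k)}_{\lambda,\mu}=\res\circ\, c^{(k)}_{\lambda-m,\,\mu-m}(\partial_z,\partial_w)\ :\ \mathcal O(T_\Omega\times T_\Omega)\longrightarrow\mathcal O(T_\Omega)\ .\]
\end{definition}

\section{Proof of the covariance}

Only the fields $P(z)a$ in \eqref{fields} require work, so fix $a\in V$. In subsection 3.1 we transfer $X_\nu$ to the dual variables and commute it past the factors of \eqref{rod}. In subsection 3.2 we compose these relations.

The transfer is made through the function
\[E=e^{(z,x)+(w,y)},\qquad z,w\in T_\Omega,\quad x,y\in\Omega\ .\]
Two obvious facts are used. Operators in $(z,w)$ commute with operators in $(x,y)$. A differential operator in either pair of variables which annihilates $E$ has zero symbol, and so is zero. The latter also holds for bi-differential operators $\res\circ\,q(z;\partial_z,\partial_w)$.

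\subsection{The Bessel operator and two shift relations}

For $s\in\mathbb C$, define the Bessel operator on $\Omega$ in divergence form by
\[Y_sf=\dv\big(P(a,x)\nabla f\big)+s\,\partial_af,\]
and put $Y_{s,t}=Y_s^x+Y_t^y$. By Lemma \ref{jordan} $iii)$ and $i)$,
\[Y_s\,e^{(z,x)}=\big[(P(a,x)z,z)+(m+s)(a,z)\big]e^{(z,x)}=X_{m+s}\,e^{(z,x)}\ .\]
Therefore
\begin{equation}\label{dual}
Y_{s,t}E=X_{m+s,m+t}E\ .
\end{equation}

\begin{lemma}\label{power} For all $s,t\in\mathbb C$, $\quad Y_{-s,-t}\circ W_{s,t}=W_{s,t}\circ Y_{s,t}$.
\end{lemma}
\begin{proof}
It is enough to treat the variable $x$. The operator $A=P(a,x)$ is symmetric, and $A\nabla\Delta^s=s\Delta^sa$ by \eqref{der} and Lemma \ref{jordan} $ii)$. Hence
\begin{align*}
Y_{-s}(\Delta^sf)&=\dv\big(A\nabla(\Delta^sf)-s\Delta^sf\,a\big)=\dv\big(\Delta^sA\nabla f\big)\\
&=\Delta^s\dv(A\nabla f)+(A\nabla\Delta^s,\nabla f)=\Delta^s\,Y_sf\ .\qedhere
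\end{align*}
\end{proof}

\begin{lemma}\label{shift} For all $s,t\in\mathbb C$, $\quad Y_{s+1,t+1}\circ D=D\circ Y_{s,t}$.
\end{lemma}
\begin{proof}
Let $M=\Delta(z-w)$. Since $P(z)-P(w)=P(z+w,z-w)$ is symmetric, \eqref{der} and Lemma \ref{jordan} $ii)$ give
\[X_{0,0}(M)=M\,\big(P(z+w,z-w)a,\,(z-w)^{-1}\big)=M\,(a,z+w)\]
where $M\neq0$, and the two outer terms agree everywhere by continuity. By the Leibniz rule, $X_{\lambda,\mu}\circ M=M\circ X_{\lambda+1,\mu+1}$. Take $\lambda=m+s$ and $\mu=m+t$. Using $DE=ME$ and \eqref{dual},
\[DY_{s,t}E=X_{\lambda,\mu}DE=X_{\lambda,\mu}ME=MX_{\lambda+1,\mu+1}E=Y_{s+1,t+1}DE\ .\qedhere\]
\end{proof}

\subsection{The intertwining relation}

Fix $\lambda,\mu\in\mathbb C$ and $k\in\mathbb N$, and write
\[s=\lambda-m,\qquad t=\mu-m,\qquad \nu=\lambda+\mu+2k,\qquad B=B^{(k)}_{\lambda,\mu}\ .\]

\begin{proposition}\label{infi} $B\circ X_{\lambda,\mu}=X_\nu\circ B$.
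\end{proposition}
\begin{proof}
Consider the differential operator $\Theta=W_{-s,-t}\circ D^k\circ W_{s+k,t+k}$ on $\Omega\times\Omega$. Apply Lemma \ref{power}, then Lemma \ref{shift} $k$ times, then Lemma \ref{power} again:
\begin{align*}
Y_{s,t}\circ\Theta&=W_{-s,-t}\circ Y_{-s,-t}\circ D^k\circ W_{s+k,t+k}\\
&=W_{-s,-t}\circ D^k\circ Y_{-s-k,-t-k}\circ W_{s+k,t+k}=\Theta\circ Y_{s+k,t+k}\ .
\end{align*}
The function $\res E=e^{(z,x+y)}$ depends on $(x,y)$ only through $x+y$, so multiplication by it commutes with $D$. By \eqref{rod},
\[BE=c^{(k)}_{s,t}(x,y)\,e^{(z,x+y)}=\Theta\res E\ .\]
Combining these two relations with \eqref{dual} and \eqref{res},
\begin{align*}
BX_{\lambda,\mu}E&=Y_{s,t}BE=Y_{s,t}\Theta\res E=\Theta\res Y_{s+k,t+k}E\\
&=\Theta\res X_{\lambda+k,\mu+k}E=X_\nu\Theta\res E=X_\nu BE\ .
\end{align*}
Thus the bi-differential operator $BX_{\lambda,\mu}-X_\nu B$ annihilates $E$, and it is zero.
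\end{proof}

\begin{theorem}[Clerc]\label{main}
For all $\lambda,\mu\in\mathbb C$, $k\in\mathbb N$ and $g\in\widetilde G$,
\begin{equation}\label{cov}
B^{(k)}_{\lambda,\mu}\circ\big(\pi_\lambda(g)\otimes\pi_\mu(g)\big)=\pi_{\lambda+\mu+2k}(g)\circ B^{(k)}_{\lambda,\mu}
\end{equation}
on $\mathcal O(T_\Omega\times T_\Omega)$.
\end{theorem}
\begin{proof}
It suffices to check \eqref{cov} on the one-parameter subgroups attached to the fields \eqref{fields}. Let $F\in\mathcal O(T_\Omega\times T_\Omega)$.

For translations, \eqref{cov} holds because $B$ has constant coefficients.

For $g^{-1}=\exp T$, which acts as $\ell=e^T\in H$, one has $\psi(g^{-1},z)=m\log\chi(\ell)$. By \eqref{chain} and \eqref{hom}, the left side of \eqref{cov} applied to $F$ is
\[\chi(\ell)^{\frac{\lambda+\mu}{2}}B(F\circ\ell)=\chi(\ell)^{\frac{\lambda+\mu}{2}+k}\,(BF)\circ\ell=\pi_\nu(g)BF\ .\]

For the subgroup $g_\tau$ attached to $P(z)a$, put $F_\tau=(\pi_\lambda\otimes\pi_\mu)(g_{-\tau})F$, which is smooth in $(\tau,z,w)$. By Proposition \ref{infi},
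\[\frac{d}{d\tau}\,\pi_\nu(g_\tau)BF_\tau=\pi_\nu(g_\tau)\big(BX_{\lambda,\mu}-X_\nu B\big)F_\tau=0\ .\]
Hence $\pi_\nu(g_\tau)BF_\tau=BF$ for all $\tau$, which is \eqref{cov} for $g_{-\tau}$.
\end{proof}

\noindent{\bf Remark.} In \cite{c2} the universal covering is described by pairs $(g,\psi_g)$, where $\psi_g$ is a logarithm of the Jacobian of $g$. Only the pairs in the identity component should be kept. Indeed, the pair $(\mathrm{id},2\pi i)$ would act on the two sides of \eqref{cov} by different scalars unless $k/m\in\mathbb Z$.

\section{A complement on orthogonality}

The Hilbert space theory of \cite{c2} plays no part above, and we do not reprove it. One of its by-products is an orthogonality property, which can be read directly from \eqref{rod}, as for the Jacobi polynomials. Let
\[I=\{v\in V,\ e\pm v\in\Omega\},\qquad \rho_{s,t}(v)=\Delta(e-v)^s\Delta(e+v)^t,\]
\[C^{(k)}_{s,t}(v)=c^{(k)}_{s,t}\Big(\frac{e-v}{2},\frac{e+v}{2}\Big)\ .\]
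The weight $\rho_{s,t}$ is integrable on $I$ when $\Re s,\Re t>-1$. This is the convergence of the beta integral of the cone (\cite{fk}, Section VII.1).

\begin{proposition}
For real $s,t>-1$, the polynomials $C^{(k)}_{s,t}$, $k\in\mathbb N$, are pairwise orthogonal in $L^2(I,\rho_{s,t}\,dv)$.
\end{proposition}
\begin{proof}
Formula \eqref{rod} becomes $\rho_{s,t}\,C^{(k)}_{s,t}=(-2)^{-rk}\Delta(\partial_v)^k\rho_{s+k,t+k}$. When $\Re s$ and $\Re t$ are large, $\rho_{s+k,t+k}$ extended by zero outside $I$ has $rk$ continuous derivatives and compact support. Integration by parts then gives
\[\int_I p\,C^{(k)}_{s,t}\,\rho_{s,t}\,dv=0\]
for every polynomial $p$ of degree less than $rk$. The integral is holomorphic in $(s,t)$ for $\Re s,\Re t>-1$, so it vanishes on this whole range. Finally, \eqref{hom} applied to dilations shows that $C^{(l)}_{s,t}$ has degree at most $rl$, so we may take $p=C^{(l)}_{s,t}$ for $l<k$.
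\end{proof}

\begin{thebibliography}{99}
\bibitem{bc} R. Beckmann and J.-L. Clerc, \emph{Singular invariant trilinear forms and covariant (bi-)differential operators under the conformal group}, J. Funct. Anal. {\bf 262} (2012), 4341--4376.

\bibitem{bck} S. Ben Sa\"id, J.-L. Clerc and K. Koufany, \emph{Conformally covariant bi-differential operators on a simple real Jordan algebra}, Int. Math. Res. Not. (2020); arXiv:1704.01817.

\bibitem{c1} J.-L. Clerc, \emph{Symmetry breaking differential operators, the source operator and Rodrigues formul\ae}, Pacific J. Math. {\bf 307} (2020); arXiv:1902.06073.

\bibitem{c2} J.-L. Clerc, \emph{Rankin-Cohen brackets on tube-type domains}, Tunisian J. Math. {\bf 3} (2021), 551--569; arXiv:2003.06133.

\bibitem{fk} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press (1994).

\bibitem{hkm} J. Hilgert, T. Kobayashi and J. M\"ollers, \emph{Minimal representations via Bessel operators}, J. Math. Soc. Japan {\bf 66} (2014); arXiv:1106.3621.

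\bibitem{kp1} T. Kobayashi and M. Pevzner, \emph{Differential symmetry breaking operators, I and II}, Selecta Math. {\bf 22} (2016); arXiv:1301.2111.

\bibitem{kp2} T. Kobayashi and M. Pevzner, \emph{A short proof for Rankin-Cohen brackets and generating operators}, arXiv:2402.05363.

\bibitem{n1} R. Nakahama, \emph{Construction of intertwining operators between holomorphic discrete series representations}, SIGMA {\bf 15} (2019), 036.

\bibitem{n2} R. Nakahama, \emph{Holographic operators for the tensor products of the spaces of holomorphic functions on Hermitian symmetric spaces of tube type}, arXiv:2603.21472.

\bibitem{pz} L. Peng and G. Zhang, \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. {\bf 210} (2004), 171--192.
\end{thebibliography}
\end{document}
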